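\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title[The giant high-order component]{The giant high-order component in random hypergraphs via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $j$-components of the binomial random $k$-uniform hypergraph, which are formed by joining two $j$-sets whenever some edge contains both. Cooley, Kang, and Koch determined the asymptotic size of the largest $j$-component when the edge probability exceeds its critical value by a factor of $1+\eps$. We give a short, self-contained proof of their theorem. It follows one search process, and shows that this process spreads evenly by applying a maximum principle for a random walk on $j$-sets. No second moment calculation for large components and no sprinkling is needed. The proof also covers a wider range of $\eps$.
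\end{abstract}

\maketitle

\section{The phase transition in random graphs}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that a random graph acquires a \emph{giant component} as its average degree passes $1$. Later work determined the size of this component from the moment at which it can be told apart from the others. We state the result for the binomial random graph $G(n,p)$. Throughout, limits are taken as $n\to\infty$, and an event holds \emph{whp} if its probability tends to $1$.

\begin{theorem}[Bollob\'as~\cite{Bol}; \L uczak~\cite{Luc}]\label{thm:graph}
Let $\eps=\eps(n)>0$ satisfy $\eps\to0$ and $\eps^3n\to\infty$. Then whp $G(n,(1+\eps)/n)$ has a component with $(1\pm o(1))2\eps n$ vertices, and each of its other components has $o(\eps n)$ vertices.
\end{theorem}

We recall two short proofs. Bollob\'as and Riordan~\cite{BRbranch} count the vertices in large components with the help of branching processes, and then merge these components by sprinkling. Nachmias and Peres~\cite{NP} instead analyse the search process of Martin-L\"of~\cite{ML} and Karp~\cite{Karp}. After $t$ steps of that process a proportion of about $t/n$ of the vertices has been used up. The number of active vertices therefore follows the parabola $\eps t-t^2/(2n)$, which returns to zero at $t=2\eps n$. The earlier proofs of the hypergraph theorem below adapt the first argument. We shall adapt the second.

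\section{The phase transition in random hypergraphs -- Main result}

Fix integers $1\le j<k$. In a $k$-uniform hypergraph, call two $j$-sets of vertices adjacent if some edge contains both. The connected components of the resulting graph on $j$-sets are the \emph{$j$-components}, and the \emph{size} of a $j$-component is its number of $j$-sets. Let $\cH^k(n,p)$ be the hypergraph on $[n]=\{1,\dots,n\}$ whose edges are chosen from the $k$-sets independently with probability $p$.

For $j=1$ the phase transition is well understood, see for instance~\cite{SPS,KL}, and~\cite{BRhyper} treats it by means of a search process. For general $j$, Cooley, Kang, and Person~\cite{CKP} located the threshold at
$$
p_g:=\frac{1}{\left(\binom kj-1\right)\binom{n}{k-j}};
$$
see also Lu and Peng~\cite{LP}. Cooley, Kang, and Koch~\cite[Theorem~3]{CKK15} then gave the size of the giant $j$-component just above $p_g$. We prove their theorem in the following stronger form.

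\begin{theorem}\label{thm:main}
Let $1\le j<k$ be integers, and let $\eps=\eps(n)>0$ satisfy $\eps\to0$, $\eps^3n^j\to\infty$ and $\eps n/\log n\to\infty$. Then whp the largest $j$-component $\cL_1$ of $\cH^k(n,(1+\eps)p_g)$ has size
$$
|\cL_1|=(1\pm o(1))\frac{2\eps}{\binom kj-1}\binom nj,
$$
and every other $j$-component has size $o(\eps n^j)$.
\end{theorem}

In~\cite{CKK15} the third condition on $\eps$ is $\eps^2n^{1-2\delta}\to\infty$ for some constant $\delta>0$, which implies ours. For $j\le2$ our third condition follows from the second. For these $j$ we thus obtain the whole supercritical range conjectured in~\cite{CKK19}. For $j\ge4$ the third condition is best possible up to the logarithm (Remark~\ref{rem:range}).

The difficulty for $j\ge2$ is that the $j$-sets found by a search could cluster around a few vertices and obstruct one another. The first proof~\cite{CKK18} excludes this with the \emph{smooth boundary lemma}. The shortest proof we know of, also by Cooley, Kang, and Koch~\cite{CKK19}, replaces that lemma by two degree bounds, one for single generations of the search and one for the partial component. The former is proved by an induction over $\ell$-sets, $\ell<j$, which treats `jumps' and `pivots' separately. These bounds are then fed into branching process couplings from above and below, a second moment calculation with two searches, and a sprinkling argument.

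We keep the insight of~\cite{CKP,CKK18,CKK19} that the discovered $j$-sets are evenly spread, but we measure this by a single function. Put
$$
N:=\binom nj,\qquad D:=\binom{n-j}{k-j},\qquad c:=\binom kj-1 .
$$
Below, $I$ and $J$ denote $j$-subsets of $[n]$, and $K$ denotes a $k$-subset. Consider the random walk which moves from $J$ by choosing one of the $D$ sets $K\supset J$, and then one of the $c$ other $j$-subsets of $K$, both uniformly. Its transition matrix $P$ acts on real functions of $j$-sets by
\begin{equation}\label{eq:P}
Pf(J)=\sum_IP(J,I)f(I)=\frac1{cD}\sum_{K\supset J}\ \sum_{I\subset K,\,I\ne J}f(I).
\end{equation}
If $S$ is the family of discovered $j$-sets, then $u=P\one_S$ measures how much $S$ obstructs the search at each $j$-set. Since the search is nearly critical and moves according to $P$, the function $u$ almost satisfies $u\le Pu$. The following \emph{maximum principle} shows that such a function nowhere exceeds its average by much.

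\begin{lemma}\label{lem:max}
There is a constant $C=C(k,j)$ such that the following holds for all large $n$. If a real function $u$ on the $j$-sets and a number $\beta\ge0$ satisfy $u\le Pu+\beta$ pointwise, then
$$
\max_Ju(J)\le\frac1N\sum_Iu(I)+C\beta .
$$
\end{lemma}

The average has coefficient exactly $1$ here. This lets us read off the size of the giant component from a parabola, as for graphs.

Several ingredients are borrowed. Lemma~\ref{lem:max} is an instance of Doeblin's classical minorisation argument, and random walk estimates have been used for percolation on finite graphs before, for example by Nachmias~\cite{Nach}. Driving a stack-based search by a sequence of independent queries follows Krivelevich and Sudakov~\cite{KS}, whose method was brought to $j$-components in~\cite{CKP}. Our exponential supermartingale is standard; Christoph, Morawski, and Wigderson~\cite{CMW} recently used the same one for a weighted search. Section~\ref{sec:upper} is the usual comparison with a branching process. Our contribution is the inequality~\eqref{eq:sub} for the discovered set, and its use with Lemma~\ref{lem:max}.

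\section{Proofs}

Let $\eps$ be as in Theorem~\ref{thm:main} and set
$$
p:=(1+\eps)p_g,\qquad\mu:=cDp,\qquad T:=2\eps N/c .
$$
Since $D=(1-O(1/n))\binom n{k-j}$ and $\eps n\to\infty$, we have
$$
\mu=1+\eps+o(\eps)\qquad\text{and}\qquad p=O(1/n)=o(\eps).
$$
We assume that $n$ is large. Every $o(\cdot)$ and $O(\cdot)$ stands for a deterministic bound, uniform over $j$-sets and over rounds of the search.

Besides the inequalities of Markov and Chebyshev, we use two textbook maximal inequalities, each valid for all $y>0$. \emph{Kolmogorov's inequality} states that the partial sums $W_q$ of independent centred random variables satisfy $\Pr(\max_{q\le m}|W_q|\ge y)\le\mathrm{Var}(W_m)/y^2$. \emph{Ville's inequality} states that a non-negative supermartingale with $M_0=1$ satisfies $\Pr(\sup_mM_m\ge y)\le1/y$.

\subsection{The maximum principle}

For $I\ne J$, the entry $P(J,I)$ is the number of $k$-sets containing $I\cup J$, divided by $cD$. Hence $P$ is symmetric, and all its row and column sums equal $1$. Its largest entries are those with $|I\cap J|=j-1$, and their common value $a=\frac{k-j}{c(n-j)}$ satisfies
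\begin{equation}\label{eq:a}
\frac1{cn}\le a\le\frac k{cn}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Given $J$ and $I$, there are at least $\binom{n-2j}{j}$ $j$-sets disjoint from both. Exchanging one vertex at a time, we can walk from $J$ to any one of them in $j$ steps, and on to $I$ in $j$ more steps. Hence
$$
P^{2j}(J,I)\ge\binom{n-2j}{j}a^{2j}\ge\frac\theta N
$$
for some constant $\theta=\theta(k,j)>0$. Iterating the hypothesis gives $u\le P^{2j}u+2j\beta$. If $u$ attains its maximum at $J$, then
$$
2j\beta\ge\sum_IP^{2j}(J,I)\big(u(J)-u(I)\big)\ge\theta\Big(u(J)-\frac1N\sum_Iu(I)\Big),
$$
because every difference $u(J)-u(I)$ is non-negative. Take $C=2j/\theta$.
\end{proof}

\subsection{Smoothness of the search process}

We search $\cH^k(n,p)$ in rounds, keeping a stack of $j$-sets. A $j$-set is \emph{discovered} once it has been put on the stack, and remains so after its removal.

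\begin{itemize}
\item In round $0$, declare each $j$-set a \emph{root} with probability $\eps^2$, independently of everything else. Put all roots on the stack.
\item In round $t\ge1$, remove the top element $J_t$ of the stack and go through the $k$-sets $K\supset J_t$ one at a time. If none of the other $c$ $j$-subsets of $K$ has been discovered so far, \emph{query} whether $K$ is an edge; otherwise skip $K$. If a query finds an edge, immediately put these $c$ sets on top of the stack.
\end{itemize}

The search ends when the stack is empty at the end of a round. A $k$-set queried in round $t$ contains the discovered set $J_t$, so it is never queried again. Thus each query succeeds with probability $p$, independently of the past.

Let $S_t$ be the family of $j$-sets discovered by the end of round $t$, and let $u_t:=P\one_{S_t}$. As $P$ has column sums $1$, the average of $u_t$ is $|S_t|/N$.

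\begin{lemma}\label{lem:smooth}
Whp, for every round $t$ of the search,
$$
\max_Ju_t(J)\le(1+o(1))\frac{|S_t|}N+o(\eps).
$$
\end{lemma}

\begin{proof}
The search is a sequence of trials: first the $N$ choices of round $0$, then the queries. Let $\xi_i$ indicate the success of the $i$-th trial, and let $p_i\in\{\eps^2,p\}$ be its success probability. Fix $J$, and let $w_i$ be the sum of $P(J,I)$ over the sets $I$ which a success in the $i$-th trial would discover. (After the search ends, continue with dummy queries for which $w_i=0$.) Then $w_i$ is determined by the earlier trials, and $0\le w_i\le ca\le k/n$ by~\eqref{eq:a}.

Put $\eta:=\sqrt{\log n/(\eps n)}=o(1)$ and $\lambda:=\eta n/k$, so that $\lambda w_i\le\eta$. Since $e^x\le1+(1+\eta)x$ for $0\le x\le\eta$, the conditional expectation of $e^{\lambda w_i\xi_i}$ given the earlier trials is
$$
1+p_i(e^{\lambda w_i}-1)\le e^{(1+\eta)\lambda p_iw_i}.
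$$
So $M_m:=\exp\big(\lambda\sum_{i\le m}w_i(\xi_i-(1+\eta)p_i)\big)$ is a supermartingale. Apply Ville's inequality with $y=n^{j+1}$ and take a union bound over $J$. As $(\log n)/\lambda=k\eta\eps$, we find that whp, for all $J$ and $m$,
\begin{equation}\label{eq:conc}
\sum_{i\le m}w_i\xi_i\le(1+\eta)\sum_{i\le m}p_iw_i+(j+1)k\eta\eps .
\end{equation}

Let $m$ be the number of trials in rounds $0,\dots,t$. The left-hand side of~\eqref{eq:conc} is then $u_t(J)$. To the sum on the right, round $0$ contributes $\eps^2\sum_IP(J,I)=\eps^2$. By~\eqref{eq:P} and the symmetry of $P$, round $s\ge1$ contributes at most
$$
p\sum_{K\supset J_s}\ \sum_{I\subset K,\,I\ne J_s}P(J,I)=\mu P^2(J,J_s).
$$
The sets $J_1,\dots,J_t$ are distinct members of $S_t$, so $\sum_{s=1}^tP^2(J,J_s)\le P^2\one_{S_t}(J)=Pu_t(J)$. Therefore, pointwise,
\begin{equation}\label{eq:sub}
u_t\le(1+\eta)\mu\,Pu_t+o(\eps).
\end{equation}
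Write $\Delta_t:=\max_Ju_t(J)$. Since $(1+\eta)\mu=1+o(1)$ and $0\le Pu_t\le\Delta_t$, we obtain $u_t\le Pu_t+o(\Delta_t+\eps)$. Lemma~\ref{lem:max} gives $\Delta_t\le|S_t|/N+o(\Delta_t+\eps)$, and the claim follows on rearranging.
\end{proof}

\subsection{Emergence of a large component}

We now bound the height of the stack from below by a parabola with zeros $0$ and $T$.

\begin{lemma}\label{lem:lower}
Whp $|\cL_1|\ge(1-o(1))T$.
\end{lemma}

\begin{proof}
Let $r$ be the number of roots. Since $\eps^2N\to\infty$, Chebyshev's inequality shows that whp $r=(1\pm o(1))\eps^2N$. Let $X(q)$ be the number of successes among the first $q$ queries, again continuing with dummy queries if necessary. For $q\le DT$ the variance of $X(q)$ is at most $pDT=O(\eps N)$, which is $o((\eps^2N)^2)$ because $\eps^3N\to\infty$. By Kolmogorov's inequality, whp $|X(q)-pq|=o(\eps^2N)$ for all $q\le DT$. Assume that these two events and the conclusion of Lemma~\ref{lem:smooth} hold. The rest of the proof is deterministic.

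Consider any round $t\le T$ of the search, and let $q_t\le Dt$ be the number of queries made by its end. Every successful query discovers exactly $c$ sets, so
\begin{equation}\label{eq:size}
|S_t|=r+cX(q_t)=r+cpq_t\pm o(\eps^2N).
\end{equation}
In particular $|S_t|\le t+O(\eps^2N)$, and Lemma~\ref{lem:smooth} yields $u_t\le t/N+o(\eps)$. The same holds for all earlier rounds.

A $k$-set skipped in round $s$ contains a member of $S_s$ other than $J_s$. By~\eqref{eq:P} there are at most $cD\,u_s(J_s)$ such $k$-sets. Hence
$$
q_t\ge D\sum_{s=1}^t\Big(1-\frac{cs}N-o(\eps)\Big)\ge D\Big(t-\frac{ct^2}{2N}-o(\eps^2N)\Big).
$$
We substitute this into~\eqref{eq:size}, using $cpD=1+\eps+o(\eps)$ and $c/(2N)=\eps/T$. The height $A_t=|S_t|-t$ of the stack after round $t$ then satisfies
\begin{equation}\label{eq:parabola}
A_t\ge r+\eps t\Big(1-\frac tT\Big)-o(\eps^2N).
\end{equation}
The right-hand side is positive for $0\le t\le T$, so the search does not end in any round $t\le T$. Moreover $\eps T=\Theta(\eps^2N)$. Thus if $\gamma=\gamma(n)$ tends to $0$ slowly enough, then $A_t>r$ for all $t\in[\gamma T,(1-\gamma)T]$.

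The roots lie at the bottom of the stack, so for these $t$ the set $J_{t+1}$ is not a root. A root is removed only when the stack contains no non-roots. By induction, every non-root on the stack therefore lies in the $j$-component of the most recently removed root. Consequently the sets $J_{t+1}$ with $t\in[\gamma T,(1-\gamma)T]$ all lie in one $j$-component, and there are at least $(1-2\gamma)T-1$ of them.
\end{proof}

\subsection{Size and uniqueness of the giant component}\label{sec:upper}

It remains to show that the component just found accounts for almost all $j$-sets in large components. A first moment bound suffices. Set $\omega:=(\eps^3N)^{1/3}\to\infty$ and $\Lambda:=\eps N/\omega=o(T)$. Let $Z$ be the number of $j$-sets in $j$-components of size at least $\Lambda$.

\begin{lemma}\label{lem:upper}
$\EE Z\le(1+o(1))T$.
\end{lemma}

\begin{proof}
Reveal the $j$-component of a given $j$-set by testing, for each $j$-set reached, all untested $k$-sets containing it. There are at most $D$ of these, and each edge among them adds at most $c$ new $j$-sets. So the size of the component is stochastically dominated by the total size $Y\le\infty$ of a Galton--Watson tree with offspring distribution $c\cdot\Bi(D,p)$.

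Let $h:=\eps^2/\omega$, so that $h\Lambda=\omega$, and define $x\in(0,\infty)$ by $e^{-x}=\EE e^{-hY}$, where $e^{-\infty}=0$. Conditioning on the first generation gives $e^{-x}=e^{-h}(1-p+pe^{-cx})^D$. We take logarithms and use $-\log(1-z)\le z/(1-z)$ for $0\le z<1$, and then $1-e^{-v}\le v/(1+v/2)$ for $v\ge0$. This gives
$$
x\le h+\frac{Dp}{1-p}(1-e^{-cx})\le h+\frac\mu{1-p}\cdot\frac x{1+cx/2}.
$$
If $x\ge\eps/c$, then $h/x=o(\eps)$, and so
$$
1+\frac{cx}2\le\frac{\mu}{(1-p)(1-h/x)}=1+\eps+o(\eps).
$$
In either case $x\le(2+o(1))\eps/c$. Finally,
$$
(1-e^{-\omega})\Pr(Y\ge\Lambda)\le\EE(1-e^{-hY})=1-e^{-x}\le x,
$$
and hence $\EE Z\le N\,\Pr(Y\ge\Lambda)\le(1+o(1))T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower} there is a deterministic $T'=(1-o(1))T$ such that the event $\cE=\{|\cL_1|\ge T'\}$ holds whp. As $T'\ge\Lambda$, on $\cE$ we have $Z\ge|\cL_1|\ge T'$. By Lemma~\ref{lem:upper},
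$$
0\le\EE\big[(Z-T')\one_\cE\big]\le\EE Z-T'\,\Pr(\cE)\le o(T).
$$
Markov's inequality now shows that whp $T'\le|\cL_1|\le Z\le T'+o(T)$. Thus $|\cL_1|=(1\pm o(1))T$, and every other $j$-component has size at most $\max\{\Lambda,\,Z-|\cL_1|\}=o(\eps n^j)$.
\end{proof}

\begin{remark}\label{rem:range}
For $j\ge4$ the conclusion of Theorem~\ref{thm:main} fails at $\eps=1/n$, although $\eps^3n^j\to\infty$. Indeed, in this case $\mu\le(1+1/n)(1-j/n)\le1-3/n$, so the tree in the proof of Lemma~\ref{lem:upper} has expected size $1/(1-\mu)\le n$. The expected sum of the squared sizes of all $j$-components is then at most $nN=o((\eps N)^2)$. Hence whp every $j$-component has size $o(\eps N)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bol} B.~Bollob\'as, \emph{The evolution of random graphs}, Trans. Amer. Math. Soc. \textbf{286} (1984), 257--274.

\bibitem{BRhyper} B.~Bollob\'as and O.~Riordan, \emph{Asymptotic normality of the size of the giant component in a random hypergraph}, Random Structures Algorithms \textbf{41} (2012), 441--450.

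\bibitem{BRbranch} B.~Bollob\'as and O.~Riordan, \emph{A simple branching process approach to the phase transition in $G_{n,p}$}, Electron. J. Combin. \textbf{19} (2012), no.~4, P21.

\bibitem{CMW} M.~Christoph, P.~Morawski, and Y.~Wigderson, \emph{The critical probability for percolation on finite graphs}, arXiv:2608.19145 (2026).

\bibitem{CKK15} O.~Cooley, M.~Kang, and C.~Koch, \emph{Evolution of high-order connected components in random hypergraphs}, Electron. Notes Discrete Math. \textbf{49} (2015); arXiv:1704.05732.

\bibitem{CKK18} O.~Cooley, M.~Kang, and C.~Koch, \emph{The size of the giant high-order component in random hypergraphs}, Random Structures Algorithms \textbf{53} (2018); arXiv:1501.07835.

\bibitem{CKK19} O.~Cooley, M.~Kang, and C.~Koch, \emph{The size of the giant component in random hypergraphs: a short proof}, Electron. J. Combin. \textbf{26} (2019), no.~3, P3.6; arXiv:1803.02809.

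\bibitem{CKP} O.~Cooley, M.~Kang, and Y.~Person, \emph{Largest components in random hypergraphs}, Combin. Probab. Comput. \textbf{27} (2018); arXiv:1412.6366.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On the evolution of random graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960), 17--61.

\bibitem{KL} M.~Karo\'nski and T.~\L uczak, \emph{The phase transition in a random hypergraph}, J. Comput. Appl. Math. \textbf{142} (2002), 125--135.

\bibitem{Karp} R.~M.~Karp, \emph{The transitive closure of a random digraph}, Random Structures Algorithms \textbf{1} (1990), 73--93.

\bibitem{KS} M.~Krivelevich and B.~Sudakov, \emph{The phase transition in random graphs: a simple proof}, Random Structures Algorithms \textbf{43} (2013), 131--138.

\bibitem{LP} L.~Lu and X.~Peng, \emph{High-order phase transition in random hypergraphs}, arXiv:1409.1174.

\bibitem{Luc} T.~\L uczak, \emph{Component behavior near the critical point of the random graph process}, Random Structures Algorithms \textbf{1} (1990), 287--310.

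\bibitem{ML} A.~Martin-L\"of, \emph{Symmetric sampling procedures, general epidemic processes and their threshold limit theorems}, J. Appl. Probab. \textbf{23} (1986), 265--282.

\bibitem{Nach} A.~Nachmias, \emph{Mean-field conditions for percolation on finite graphs}, Geom. Funct. Anal. \textbf{19} (2009); arXiv:0709.1719.

\bibitem{NP} A.~Nachmias and Y.~Peres, \emph{Component sizes of the random graph outside the scaling window}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{3} (2007), 133--142.

\bibitem{SPS} J.~Schmidt-Pruzan and E.~Shamir, \emph{Component structure in the evolution of random hypergraphs}, Combinatorica \textbf{5} (1985), 81--94.

\end{thebibliography}

\end{document}
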